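\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{dfn*}{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\scalar}[1]{\langle #1 \rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Gaussian marginals of convex bodies in proportional dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The central limit theorem for convex bodies in $\R^n$ gives nearly Gaussian marginals whose dimension is a power of $n$, and in total variation this power cannot exceed $3/4$. We show that proportional dimension is attained when proximity is measured by the Hessian of the log-density. For every isotropic convex body or log-concave measure, a random marginal of dimension $c(\eps)n$ of a typical section of codimension at most $\eps n$ has a potential whose Hessian is within $\eps$ of the identity, outside a set of exponentially small measure. Up to an exponentially small error, this marginal is a $(1+C\eps)$-bi-Lipschitz image of the standard Gaussian measure. The section is necessary in general. It is not needed for the upper bound on the Hessian, nor under a suitable assumption of uniform convexity.
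\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be uniformly distributed in a convex body in $\R^n$, or more generally let $X$ have a log-concave density $f$. Assume that $X$ is \emph{isotropic}, meaning that $\E X=0$ and $\Cov(X)=\Id$. For a subspace $E$, let $P_E$ be the orthogonal projection onto $E$ and let $f_E=e^{-V_E}$ be the density of the marginal $P_EX$. The Central Limit Problem of Anttila--Ball--Perissinaki \cite{ABP} and Brehm--Voigt \cite{BV} asked whether most marginals are close to Gaussian.

Uniformly convex bodies were among the first to be treated \cite{ABP,Sodin,KEM}. In particular, E.~Milman \cite{M} obtained pointwise Gaussian approximation of one-dimensional marginals for wide classes of them. The general problem was solved by Klartag \cite{K1,K2}, whose theorem gives approximation in total variation for $\dim E\le n^{\kappa}$, where $\kappa>0$ is a small constant. Eldan and Klartag \cite{EK} made this approximation pointwise. Since then the slicing, thin-shell and Kannan--Lov\'asz--Simonovits conjectures have been settled \cite{KL1,KL2,CK,BKL,SZ,BK,M26}, and the optimal rate for one-dimensional marginals has been found \cite{K26}.

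\medskip

The present note concerns the dimension of the marginal. In the geometric theory the natural scale is proportional dimension. By V.~Milman's Quotient of Subspace Theorem \cite{QS}, followed by Dvoretzky's theorem, every symmetric convex body has a projection of a section which has dimension $c(\eps)n$ and is $(1+\eps)$-Euclidean. Analogues of this part of the theory for log-concave measures were initiated by Klartag and V.~Milman \cite{KVM}. They determine a density up to factors exponential in the dimension. Gaussian comparisons in the convex order, for sums of independent copies of $X$, were recently obtained by Brazitikos \cite{Br}.

The central limit theorem itself has no version in proportional dimension: every marginal of the cube of dimension at least $Cn^{3/4}$ is far from the standard Gaussian in total variation (Remark \ref{rem:cube}). We show that this obstruction disappears when one compares the second derivatives of the potentials.

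\begin{dfn*}
A log-concave probability density $e^{-V}$ on a Euclidean space is \emph{$\eps$-Gaussian up to level $a$} if $V$ is $C^2$ on $\{V<\infty\}$, $\min V\le a/2$, and
\[
(1-\eps)\,\Id\le\nabla^2V\le(1+\eps)\,\Id \quad\text{at every point of } \{V\le a\}.
\]
\end{dfn*}

If $\eps\le 1$ and the dimension is $k$, then the set $\{V\le a\}$ contains a ball of radius $\sqrt{a/2}$. By (\ref{eq:dil}) below, its complement has probability at most $2^ke^{-a/4}$. For us $a$ will be proportional to $n$ and much larger than $k$. Random subspaces are always distributed according to the Haar measure.

\begin{thm}\label{thm:QS}
For every $0<\eps<1$ there is $\delta=\delta(\eps)>0$ with the following property. Let $X$ be isotropic and log-concave in $\R^n$, and let $1\le k\le\delta^2n$. Let $S,E$ be a random pair of mutually orthogonal subspaces of dimensions $\ell$ and $k$, where $\ell=\ell(\eps,n)\le\eps n$ is a suitable integer. Then, with probability at least $1-e^{-\delta^2n}$ over $S$, $E$ and $v=P_SX$, the conditional density of $P_EX$ given $P_SX=v$ is $\eps$-Gaussian up to level $\delta n$.
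\end{thm}

When $X$ is uniform on a body $K$, this is the marginal on $E$ of the section $K\cap(v+S^\perp)$. Thus Theorem \ref{thm:QS} is an almost isometric Quotient of Subspace Theorem for the distribution of volume. The section cannot be omitted in general (Remark \ref{rem:exp}). It can be omitted for one of the two inequalities.

\begin{thm}\label{thm:upper}
For every $0<\eps<1$ there is $\delta=\delta(\eps)>0$ with the following property. Let $X$ be isotropic and log-concave in $\R^n$, and let $E$ be a random subspace of dimension $1\le k\le\delta^2n$. Then, with probability at least $1-e^{-\delta^2n}$, the density $f_E$ is $C^2$ and
\[
\nabla^2V_E\le(1+\eps)\,\Id\quad\text{at every point of }\{V_E\le\delta n\}.
\]
\end{thm}

Uniform convexity can replace the section. A density $e^{-V}$ is \emph{$\kappa$-uniformly log-concave} if $V-\kappa|x|^2/2$ is convex. A symmetric convex body $K$ is \emph{$2$-convex with constant $\alpha$} if $\|\frac{x+x'}2\|_K\le1-\alpha\|x-x'\|_K^2$ for all $x,x'\in K$.

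\begin{thm}\label{thm:UC}
Let $X$ be isotropic and $\kappa>0$. Suppose that $X$ is $\kappa$-uniformly log-concave, or that $X$ is uniform on a $2$-convex body with constant $\alpha$ contained in the ball of radius $R\sqrt n$ about the origin, where $4\alpha/R^2\ge\kappa$. For every $0<\eps<1$ there is $\delta=\delta(\eps,\kappa)>0$ such that, for a random subspace $E$ of dimension $1\le k\le\delta^2n$, the density $f_E$ is $\eps$-Gaussian up to level $\delta n$ with probability at least $1-e^{-\delta^2n}$.
\end{thm}

These estimates allow us to restore total variation approximation, with an exponentially small error, at the price of a small distortion of distances. We write $c,C$ for positive universal constants, which may change from line to line, and $\gamma_E$ for the standard Gaussian measure on $E$.

\begin{cor}\label{cor:maps}
Let $0<\eps\le c$, and take $\delta\le c$ in the theorems above.
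\begin{enumerate}
\item Let $\mu$ be a marginal satisfying the conclusion of Theorem \ref{thm:QS} or \ref{thm:UC}. There is a bijection $T:E\to E$ such that $T$ and $T^{-1}$ are $(1+C\eps)$-Lipschitz and $d_{TV}(T_\#\mu,\gamma_E)\le e^{-\delta^2n}$.
\item Let $\mu$ be a marginal satisfying the conclusion of Theorem \ref{thm:upper}. There is a $(1+\eps)$-Lipschitz map $T:E\to E$ with $d_{TV}(T_\#\mu,\gamma_E)\le e^{-\delta^2n}$.
\end{enumerate}
\end{cor}

In particular, every isotropic convex body has a \emph{nonlinear} marginal $T\circ P_E$ of dimension $c(\eps)n$ which is $(1+\eps)$-Lipschitz and exponentially close to the standard Gaussian. The proportional dimension is the best possible order. So is the radius $\sqrt n$ of the region in the theorems, as the Euclidean ball shows. We do not determine the optimal dependence of $\delta$ on $\eps$, and we do not know whether $v=0$ is admissible in Theorem \ref{thm:QS}.

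\medskip

The proofs use two recent theorems: the slicing theorem \cite{KL1}, and the bound of Chen and Klartag \cite{CK} on the Stein kernel of the moment map. In Section \ref{sec:cond} we represent $X$ as a mixture of uniformly log-concave vectors, and show that a random one-dimensional marginal of a component satisfies a \emph{linear} differential inequality, with an exponentially small error. Such an inequality survives mixing. The main difficulty is to obtain it at every point of $E$ without losing a factor $\log n$ in the dimension. This is done in Section \ref{sec:upper}, using the smoothing property of plane transforms. The lower bound on the Hessian is derived from the upper bound in Section \ref{sec:lower}. Section \ref{sec:maps} contains the proof of Corollary \ref{cor:maps} and the examples.

Each theorem remains true when $\delta$ is decreased, and $k\ge1$ forces $n\ge\delta^{-2}$. We may therefore always assume that $n$ is large in terms of $\eps$ and $\kappa$.

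\section{Gaussian Marginals of Conditioned Measures}\label{sec:cond}

Let $Z$ have a log-concave density $e^{-V}$ on $\R^d$, and let $h=h(Z)=\E V(Z)$ be its entropy. We shall use the estimates (see \cite{FMW})
\begin{equation}\label{eq:info}
\min V\le h\le\min V+d,\qquad \E e^{s(V(Z)-h)}\le e^{s^2d}\quad(|s|\le1/2).
\end{equation}
Dilating about a minimum point of $V$ gives, for $0<s\le1$ and $x>0$,
\begin{equation}\label{eq:dil}
\begin{gathered}
\int e^{-s(V-\min V)}\le s^{-d}\int e^{-(V-\min V)},\\
\P(V(Z)\ge\min V+x)\le2^de^{-x/2}.
\end{gathered}
\end{equation}
If $Z$ is isotropic, then
\begin{equation}\label{eq:slicing}
-Cd\le\min V\le h\le\tfrac d2\log(2\pi e)\le\tfrac32d,
\end{equation}
where the first inequality is the slicing theorem \cite{KL1}.

We also need the Stein kernel of the moment map \cite{CEK,Fathi}. Suppose that $Z$ is isotropic and $V$ is smooth, with $\nabla^2V$ bounded above and below by positive constants. Then there is a bounded field $\tau$ of positive definite matrices such that, for all smooth Lipschitz $T:\R^d\to\R^d$,
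\begin{equation}\label{eq:stein}
\E\scalar{Z,T(Z)}=\E\tr(\tau\nabla T),\qquad\E\tau=\Id,\qquad\E\tr\tau^2\le Cd.
\end{equation}
The last bound is due to Chen and Klartag \cite{CK}, with $C=2$. See also \cite{M26}, where the approximation of general isotropic log-concave measures by such regular ones is carried out.

Our first lemma is a subgaussian lower tail for the distance to a point. It combines (\ref{eq:stein}) with a transport argument of Cordero-Erausquin \cite{CE}.

\begin{lem}\label{lem:tail}
Let $U$ be isotropic and log-concave in $\R^d$. For all $b\in\R^d$ and $\lambda>0$,
\[
\E e^{-\lambda|U-b|^2/2}\le\exp(-\lambda d/2+C\lambda^2d).
\]
\end{lem}

\begin{proof}
By approximation, assume that the law $\mu=e^{-V}dx$ of $U$ is regular in the sense above. Let $\nu$ be the probability measure proportional to $e^{-\lambda|x-b|^2/2}\mu$, and let $H$ be its entropy relative to $\mu$. The Brenier map $T$ from $\mu$ to $\nu$ is smooth and Lipschitz \cite{Caf}. Change of variables, convexity of $V$ and integration by parts give
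\begin{align*}
H&=\E[V(T(U))-V(U)-\log\det\nabla T]\\
&\ge\E[\tr\nabla T-d-\log\det\nabla T]\ge\tfrac12\E\tr(\Id-\nabla T)_+^2 .
\end{align*}
Since $\tau\ge0$, (\ref{eq:stein}) yields
\[
\E\scalar{U,T(U)}\ge d-\E\tr\big(\tau(\Id-\nabla T)_+\big)\ge d-C\sqrt{dH}.
\]
Hence $\E|T(U)-b|^2\ge2\E\scalar{U,T(U)-b}-d\ge d-C\sqrt{dH}$. Finally,
\[
\log\E e^{-\lambda|U-b|^2/2}=-\tfrac\lambda2\E|T(U)-b|^2-H\le-\tfrac\lambda2d+C\lambda\sqrt{dH}-H,
\]
and we maximize over $H$.
\end{proof}

Fix $0<t\le c$ and a subspace $F\subset\R^n$ of dimension $m\le tn$, and put $d=n-m\ge n/2$. Write $X=(U,Z)$ with $U\in F^\perp$ and $Z\in F$. Let
\[
Y=U+t^{-1/2}\Gamma,
\]
where $\Gamma$ is an independent standard Gaussian vector in $F^\perp$. Let $\nu=\nu_{Y,Z}$ be the conditional density of $U$ given $(Y,Z)$. Conditioning on $Y$ amounts to running Eldan's stochastic localization \cite{El} for time $t$, and $\nu$ is $t$-uniformly log-concave. Put
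\[
\sigma^2=\tr\Cov(\nu)/d,\qquad L=\max(1,\|\nu\|_\infty^{1/d}).
\]

\begin{lem}\label{lem:cond}
We have $\E L^{12}\le C$. With probability at least $1-e^{-ct^2n}$, we have $\sigma^2\ge1-C\sqrt t$ and $L\le L_0$, where $L_0$ is a universal constant.
\end{lem}

\begin{proof}
Let $p$ be the log-concave density of $(Y,Z)$, and define
\[
\Delta=-\log p(Y,Z)-h(Y,Z)+\tfrac12\big(d-\E[\,|\Gamma|^2\mid Y,Z]\big).
\]
By (\ref{eq:info}) and the inequalities of Jensen and Cauchy--Schwarz, $\E e^{s\Delta}\le e^{3s^2n}$ for $0\le s\le1/4$. In particular, $\P(\Delta>tn)\le e^{-ct^2n}$.

We have $\nu(u)=f(u,Z)\,g_t(u-Y)/p(Y,Z)$, where $g_t$ is the density of $t^{-1/2}\Gamma$. Since $h(Y,Z)\le h(Z)+\frac d2\log(2\pi e(1+1/t))$, it follows that
\begin{equation}\label{eq:D}
\begin{split}
D:=\int\nu\log\frac{\nu}{f(\cdot,Z)}&=\Delta+h(Y,Z)-\frac d2\log\frac{2\pi e}t\\
&\le\Delta+h(Z)+\frac{td}2 .
\end{split}
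\end{equation}
By (\ref{eq:info}) and (\ref{eq:slicing}),
\[
\log\|\nu\|_\infty\le d-h(\nu)\le d+\log\|f\|_\infty+D\le Cn+\Delta.
\]
So $L\le Ce^{\Delta_+/d}$, which gives both claims about $L$.

Next set $\Phi_b(z)=\int e^{-\lambda|u-b|^2/2}f(u,z)\,du$. By Pr\'ekopa's theorem this function is log-concave in $(b,z)$, so $\Phi_{b/2}(\frac{z+z'}2)\ge\sqrt{\Phi_b(z)\Phi_0(z')}$. We integrate over $z'\in F$. Lemma \ref{lem:tail} and Jensen's inequality give, respectively,
\[
\int\Phi_{b/2}\le e^{-\lambda d/2+C\lambda^2d},\qquad\int\sqrt{\Phi_0}\ge e^{h(Z)/2-\lambda d/4}.
\]
Therefore, for all $b$ and $z$,
\[
\Phi_b(z)\le4^m\exp\big(-h(Z)-\lambda d/2+C\lambda^2d\big).
\]
On the other hand, if $b$ is the barycenter of $\nu$, then Jensen's inequality gives $\Phi_b(Z)\ge\exp(-\lambda d\sigma^2/2-D)$. Together with (\ref{eq:D}), this yields
\[
\sigma^2\ge1-C\lambda-\frac{4m+td+2\Delta}{\lambda d}.
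\]
It remains to take $\lambda=\sqrt t$ on the event $\Delta\le tn$.
\end{proof}

We now consider a random one-dimensional marginal of a single component.

\begin{lem}\label{lem:1D}
Let $0<t\le c$, $1\le A\le2$ and $d\ge d_0(t)$. Let $U$ be $t$-uniformly log-concave in $\R^d$, with $\tr\Cov(U)=\sigma^2d$ and with density at most $L^d$, where $L\ge1$. Let $q_\theta$ be the density of $\scalar{U,\theta}$. Then $q_\theta$ is $C^2$ for almost every $\theta\in S^{d-1}$, and
\[
r(\theta):=\sup_{s\in\R}\big(-q_\theta''(s)-Aq_\theta(s)-t\big)_+
\]
satisfies $\|r\|_{L^2(S^{d-1})}\le CL^3$. If $\sigma^2\ge1/A$ and $L\le L_0$, then $\|r\|_{L^2(S^{d-1})}\le e^{-c(t)d}$.
\end{lem}

\begin{proof}
We may assume $\E U=0$. Let $g$ be a centered Gaussian vector with covariance $\Id/d$, and define $q_g$ and $r(g)$ in the same way. By scaling, $r(g/|g|)\le r(g)$ when $|g|\le1$. This event has probability at least $1/2$ and is independent of $g/|g|$. So it suffices to estimate $\|r(g)\|_2$. Put $\varphi(\xi)=\E_Ue^{i\xi\scalar{U,g}}$ for $\xi\in\R$.

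\emph{High frequencies.} Let $\Sigma_j$ be a sum of $j$ independent copies of $U$ and $j$ independent copies of $-U$. By the entropy power inequality and (\ref{eq:info}), the density of $\Sigma_j$ is at most $(eL/\sqrt{2j})^d$. With $\xi_0^2=\pi e^4L^2d$, we obtain
\[
\E_g|\varphi(\xi)|^{2j}=\E e^{-\xi^2|\Sigma_j|^2/(2d)}\le e^{-d}\Big(\frac{\xi_0^2}{j\xi^2}\Big)^{d/2}.
\]
For $0<|\xi|\le\xi_0$, take $j=\lceil\xi_0^2/\xi^2\rceil$. Markov's inequality shows that $|\varphi(\xi)|\le e^{-d/(4j)}\le e^{-c\xi^2/L^2}$ except with probability $e^{-d/2}$. For $|\xi|>\xi_0$, take $j=1$. By Minkowski's inequality,
\begin{equation}\label{eq:high}
\Big\|\int_\R(1+\xi^2)\big(|\varphi(\xi)|-e^{-c\xi^2/L^2}\big)_+\,d\xi\Big\|_2\le CL^3d^{3/2}e^{-d/4}.
\end{equation}
By Fourier inversion, this proves the smoothness and the first estimate.

\emph{Low frequencies.} Assume now that $\sigma^2\ge1/A$ and $L\le L_0$. Let $\phi_\sigma$ be the centered Gaussian density of variance $\sigma^2$, and set
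\[
J=\int_\R(1+\xi^2)\,|\varphi(\xi)-e^{-\sigma^2\xi^2/2}|\,d\xi.
\]
Then $|q_g-\phi_\sigma|+|q_g''-\phi_\sigma''|\le J$, while $-\phi_\sigma''\le A\phi_\sigma$. Hence $r(g)\le2(J-t/2)_+$.

Take $K=C\sqrt{\log(1/t)}$. The part of $J$ over $|\xi|>K$ is at most $t/4$ plus the integral in (\ref{eq:high}). Let $J_0\le CK^3$ be the part over $|\xi|\le K$. The vector $U$ satisfies the Poincar\'e inequality with constant $1/t$. Thus $\Cov(U)\le\Id/t$ and $\operatorname{Var}|U|^2\le4d/t^2$. Consequently $g\mapsto\varphi(\xi)$ is $|\xi|t^{-1/2}$-Lipschitz, and
\[
|\E_g\varphi(\xi)-e^{-\sigma^2\xi^2/2}|=|\E e^{-\xi^2|U|^2/(2d)}-e^{-\sigma^2\xi^2/2}|\le\frac{\xi^2}{t\sqrt d}.
\]
So $J_0$ is a $CK^4t^{-1/2}$-Lipschitz function of $g$, with mean at most $CK^5/(t\sqrt d)$. For $d\ge d_0(t)$, Gaussian concentration gives $\P(J_0>t/4)\le\exp(-ct^3d/K^8)$. The second estimate follows.
\end{proof}

Apply Lemma \ref{lem:1D} to $\nu_{Y,Z}$ with $A=1+C\sqrt t$, and call the resulting error $r(Y,Z,\theta)$. On the good event of Lemma \ref{lem:cond} we use the second estimate of Lemma \ref{lem:1D}. On its complement we use the first estimate and the Cauchy--Schwarz inequality. If $\theta$ is uniform on the unit sphere of $F^\perp$ and independent of $(Y,Z)$, we conclude that
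\begin{equation}\label{eq:r}
\E\,r(Y,Z,\theta)^2\le e^{-2c_0n},\qquad c_0=c_0(t)>0,
\end{equation}
provided that $n$ is large in terms of $t$.

\section{The Upper Bound in Proportional Dimension}\label{sec:upper}

Estimate (\ref{eq:r}) is an average over $Z$. We need it on \emph{every} fiber of a projection of $F$. Falconer \cite{Fal} observed that a random projection to less than half the dimension takes $L^1\cap L^2$ into $L^\infty$; see also Oberlin and Stein \cite{OS}. We require a version of his argument with control of the constants.

\begin{lem}\label{lem:falconer}
Let $p\le Q^{3k}$ be a probability density on $\R^{3k}$, and let $0\le R\in L^2(p)$. Let $E$ be a random subspace of dimension $j\in\{k-1,k\}$, and let $(Rp)_E$ be the density of the projection of the measure $Rp\,dx$ onto $E$. Then
\[
\E\|(Rp)_E\|_\infty\le(CQ)^j\|R\|_{L^2(p)}.
\]
\end{lem}

\begin{proof}
The case $j=0$ is trivial. Put $m=3k$ and normalize $\|R\|_{L^2(p)}=1$. Then $\|Rp\|_1\le1$ and $\|Rp\|_2^2\le Q^m$. Let $\psi(\rho)$ be the mean of $|\widehat{Rp}|$ on the sphere of radius $\rho$, and let $\omega_m$ be the volume of the unit ball. Define $\rho_0$ by $\omega_m\rho_0^m=(2\pi Q)^m$, so that $\rho_0\le CQ\sqrt m$. We have $\psi\le1$, and $\int_0^\infty\psi^2\rho^{m-1}d\rho\le\rho_0^m/m$ by Plancherel's theorem. Since $m>2j$, the Cauchy--Schwarz inequality on $[\rho_0,\infty)$ gives $\int_0^\infty\psi\rho^{j-1}d\rho\le2\rho_0^j$. Therefore
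\[
\E\|(Rp)_E\|_\infty\le\E\int_E|\widehat{Rp}|=j\omega_j\int_0^\infty\psi\rho^{j-1}d\rho\le\big(CQ\sqrt{m/j}\big)^j,
\]
and $m/j\le6$.
\end{proof}

The same polar integration shows that $\E\int_E(1+|\xi|^2)|\hat f(\xi)|\,d\xi<\infty$ for a random $k$-dimensional $E\subset\R^n$, when $n>2k+4$. Thus $f_E$ is almost surely bounded and $C^2$.

We also record an elementary fact. Let $V$ be the potential of a $C^2$ log-concave density, and suppose that $\nabla^2V\le2\,\Id$ on a set of the form $\{V\le a,\ |\nabla V|\le b\}$. Then on this set
\begin{equation}\label{eq:grad}
|\nabla V|^2\le4(V-\min V).
\end{equation}
Indeed, by convexity the set is invariant under the flow of $-\nabla V$. Along this flow $|\nabla V|^2-4V$ is non-decreasing, and it tends to $-4\min V$.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take $t=c\eps^2$, and assume $3k\le tn$. Choose a random subspace $F$ of dimension $3k$. Given $F$, choose independently a random unit vector $\theta\in F^\perp$ and a random subspace $E'\subset F$ of dimension $k-1$. Then $E=E'\oplus\R\theta$ is a random $k$-dimensional subspace, and $\theta$ is uniform on its unit sphere.

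In the notation of Section \ref{sec:cond}, put $R(z)=\E[r(Y,Z,\theta)\mid Z=z]$, for fixed $F$ and $\theta$. This function does not depend on $E'$. Let $B=\|(Rf_F)_{E'}\|_\infty$. Lemma \ref{lem:falconer}, (\ref{eq:slicing}) and (\ref{eq:r}) give $\E B\le C^ke^{-c_0n}$. Hence
\begin{equation}\label{eq:B}
\P(B>e^{-c_0n/2})\le C^ke^{-c_0n/2}.
\end{equation}

\emph{Step 1: one direction.} Fix $F,\theta,E'$. Write $V=V_E$, and denote points of $E$ by $(y,s)\in E'\times\R$, so that $P_EX=(P_{E'}Z,\scalar{U,\theta})$. For $s_1\in\R$, consider the weight
\[
w=\exp\big(-(\scalar{Y,\theta}-s_1)^2/2\big)\le1.
\]
Integrating out $\Gamma$, we see that the law of $P_EX$ weighted by $w$ has density
\[
g(y,s)=\sqrt{t'}\,f_E(y,s)\,e^{-t'(s-s_1)^2/2},\qquad t'=t/(1+t).
\]
Given $(Y,Z)$, both $w$ and $P_{E'}Z$ are constant, and the density $q$ of $\scalar{U,\theta}$ satisfies $-q''\le Aq+t+r(Y,Z,\theta)$. Integrate this inequality against a non-negative test function of $(P_{E'}Z,s)$, multiply by $w$, and take expectations. Using $w\le1$ in the last term, we obtain
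\begin{equation}\label{eq:mix}
-\partial_s^2g(y,s)\le Ag(y,s)+t\int_\R g(y,s')\,ds'+B
\end{equation}
in the sense of distributions. All terms are continuous, so (\ref{eq:mix}) holds at every point, for every $s_1$.

Given a point $(y,s)$ at which $V$ is finite, choose $s_1=s+\partial_sV(y,s)/t'$. Then the $t'$-uniformly log-concave function $g(y,\cdot)$ attains its maximum at $s$. At this point we have
\begin{gather*}
-\partial_s^2g/g=\partial_s^2V+t',\qquad\int g(y,s')\,ds'\le\sqrt{2\pi/t'}\,g,\\
g=\sqrt{t'}\exp\big(-V-(\partial_sV)^2/(2t')\big).
\end{gather*}
Dividing (\ref{eq:mix}) by $g$, we get
\[
\partial_s^2V\le1+C\sqrt t+CBt^{-1/2}\exp\big(V+|\nabla V|^2/t\big).
\]
Define
\[
\Omega_E=\{V\le c_0n/8,\ |\nabla V|^2\le tc_0n/8\},
\]
a set depending only on $E$. By (\ref{eq:B}), the event
\begin{equation}\label{eq:bad}
\sup_{\Omega_E}\scalar{\nabla^2V\,\theta,\theta}>1+C\sqrt t
\end{equation}
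has probability at most $C^ke^{-c_0n/2}$.

\emph{Step 2: all directions.} Suppose that at some point of $\Omega_E$ the matrix $\nabla^2V$ has an eigenvalue larger than $(1+C\sqrt t)/(1-t)$, with unit eigenvector $\theta_0$. Since $\nabla^2V\ge0$, (\ref{eq:bad}) then holds for every unit $\theta\in E$ with $\scalar{\theta,\theta_0}^2\ge1-t$. These directions have measure at least $(c\sqrt t)^k$. By Fubini's theorem, $\nabla^2V\le(1+\eps)\Id$ throughout $\Omega_E$, except with probability
\[
(C/\sqrt t)^ke^{-c_0n/2}.
\]
For small $\delta$, this is at most $e^{-\delta^2n}$.

\emph{Step 3: the region.} By (\ref{eq:grad}) and (\ref{eq:slicing}), on $\Omega_E\cap\{V\le\delta n\}$ we have $|\nabla V|^2\le4(\delta n+Ck)<tc_0n/8$, if $\delta$ is small. Hence $|\nabla V|^2$ never takes the value $tc_0n/8$ on the connected set $\{V\le\delta n\}$. It vanishes at the minimum of $V$, so $\{V\le\delta n\}\subset\Omega_E$.
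\end{proof}

\section{The Lower Bound for Sections and for Uniformly Convex Bodies}\label{sec:lower}

By the Cram\'er--Rao inequality, the Hessian of an isotropic potential has average at least $\Id$. In the presence of an upper bound, its trace is nearly as large with overwhelming probability.

\begin{lem}\label{lem:trace}
Let $0<\eta<1$ and $N\ge N_0(\eta)$. Let $Z$ be isotropic in $\R^N$, with a $C^2$ log-concave density $e^{-V}$ such that $\nabla^2V\le2\,\Id$ on $\{V\le10N\}$. Then, with probability at least $1-3e^{-c\eta^4N}$,
\[
V(Z)\le3N\qquad\text{and}\qquad\tr\nabla^2V(Z)\ge(1-\eta)N.
\]
\end{lem}

\begin{proof}
Let $h=h(Z)$, $s=\eta/62$ and $\beta=\eta^2/744$. By (\ref{eq:info}), we have $|V(Z)-h|\le\beta N$ except with probability $2e^{-\beta^2N/4}$. By (\ref{eq:slicing}), it remains to bound the probability of
\[
A=\{|V-h|\le\beta N,\ \tr\nabla^2V\le(1-\eta)N\}.
\]
We may assume that $\Vol(A)>0$. For $z\in A$, (\ref{eq:grad}) and (\ref{eq:info}) give $|\nabla V(z)|^2\le8N$. By continuity, the ball of radius $\sqrt N$ about $z$ lies in $\{V\le10N\}$, so that
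\begin{equation}\label{eq:taylor}
V(z+u)\le V(z)+\scalar{\nabla V(z),u}+|u|^2\qquad(|u|\le\sqrt N).
\end{equation}

The map $T(z)=z-s\nabla V(z)$ is injective on the convex set $\{V\le10N\}$. Since $\log(1-x)\ge-x-x^2$ on $[0,1/2]$, the set $A'=T(A)$ satisfies
\begin{equation}\label{eq:v1}
e^{-(s(1-\eta)+4s^2)N}\Vol(A)\le\Vol(A')\le\Vol(A)\le e^{h+\beta N}.
\end{equation}
Let $A''$ be the neighborhood of $A'$ of radius $\rho=2s\sqrt N$. We have $e^{h/N}\le\sqrt{2\pi e}$ and $\sqrt N\omega_N^{1/N}\to\sqrt{2\pi e}$. For large $N$, the Brunn--Minkowski inequality therefore gives
\begin{equation}\label{eq:v2}
\Vol(A'')\ge\big(1+2s(1-2\beta)\big)^N\Vol(A')\ge e^{(2s-4s\beta-2s^2)N}\Vol(A').
\end{equation}
A point of $A''$ has the form $z+u$, where $z\in A$, $u=w-s\nabla V(z)$ and $|w|\le\rho$. Here $|u|\le5s\sqrt N$, and
\[
\scalar{\nabla V(z),u}\le\rho|\nabla V(z)|-s|\nabla V(z)|^2\le\rho^2/(4s)=sN.
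\]
By (\ref{eq:taylor}), $V\le h+(\beta+s+25s^2)N$ on $A''$. Hence $\Vol(A'')\le e^{h+(\beta+s+25s^2)N}$. Combining this with (\ref{eq:v1}) and (\ref{eq:v2}), we find
\[
\P(Z\in A)\le e^{-h+\beta N}\Vol(A)\le e^{(-s\eta+31s^2+3\beta)N}=e^{-\eta^2N/248}.\qedhere
\]
\end{proof}

The next lemma is a local form of the Brascamp--Lieb bound on the Hessian of a marginal \cite{BL}. We include a proof, since the potential may be degenerate or infinite.

\begin{lem}\label{lem:BL}
Let $e^{-V}$ be a $C^2$ log-concave density on an orthogonal sum $E\oplus E_1$, and let $e^{-W}$ be its marginal on $E$. Suppose that $W$ is finite and $C^2$ near $y_0$. Let $\alpha\ge0$, and let $O\subset\{V<\infty\}$ be an open set on which $\nabla^2V-\alpha P_E$ is positive definite. Then $\nabla^2W(y_0)\ge\alpha\,\P(O\mid y_0)\,\Id$, where $\P(\cdot\mid y_0)$ is the conditional law on $y_0+E_1$.
\end{lem}

\begin{proof}
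Let $\zeta:E_1\to[0,1]$ be smooth and compactly supported, with $y_0+\operatorname{supp}\zeta\subset O$. Put $\chi(y,w)=\alpha\zeta(w)|y-y_0|^2/2$. Since $\nabla^2\chi=\alpha\zeta P_E+O(|y-y_0|)$, the function $V-\chi$ is convex on $B\times E_1$ for a small ball $B$ about $y_0$. By Pr\'ekopa's theorem, $W(y)-\log\E[e^\chi\mid y]$ is convex on $B$. Moreover,
\[
\log\E[e^\chi\mid y]=\tfrac\alpha2|y-y_0|^2\,\E[\zeta\mid y_0]+o(|y-y_0|^2).
\]
Thus $\nabla^2W(y_0)\ge\alpha\E[\zeta\mid y_0]\,\Id$. Let $\zeta$ increase to the indicator of the fiber of $O$.
\end{proof}

Both remaining theorems use the following construction. Fix a small $\eta>0$, and let $\delta_0\le\eta$ be admissible in Theorem \ref{thm:upper} for the error $\eta$. Put
\[
\ell=\lfloor\delta_0^2n/2\rfloor,\qquad N=\ell+3k,
\]
where $k\le\delta^2n$ and $\delta$ is sufficiently small in terms of $\eta$. Choose a random flag $E\subset F\subset G$ of dimensions $k$, $3k$ and $N$.

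Suppose that $G$ satisfies the conclusion of Theorem \ref{thm:upper}. On $\{V_G\le10N\}$, the matrix $M=(1+\eta)\Id-\nabla^2V_G$ then satisfies $0\le M\le2\,\Id$. Define the open set
\[
O=\{z\in G:\ V_G(z)<10N,\ \|P_FM(z)P_F\|_{op}<26\eta\}.
\]
For all other $G$, put $O=\emptyset$. The set $O$ does not depend on $E$. We claim that, averaging over $G$, $F$ and $X$,
\begin{equation}\label{eq:O}
\P(P_GX\notin O)\le e^{-c_1n},\qquad c_1=c_1(\eta)>0.
\end{equation}
Indeed, by Lemma \ref{lem:trace}, at $z=P_GX$ we have $V_G\le3N$ and $\tr M\le2\eta N$, except with probability $3e^{-c\eta^4N}$. For such a fixed $M$, the function $u\mapsto|M^{1/2}u|$ on the unit sphere of $G$ is $\sqrt2$-Lipschitz and has mean at most $\sqrt{2\eta}$. Concentration on the sphere and a $1/2$-net in $F$ show that $\|P_FMP_F\|_{op}\le25\eta$, except with probability $2\cdot5^{3k}e^{-c\eta N}$. This proves (\ref{eq:O}).

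\begin{proof}[Proof of Theorem \ref{thm:QS}]
Take $\eta=\eps/100$ and $S=G\cap F^\perp$. Then $S,E$ is a random orthogonal pair of dimensions $\ell$ and $k$. With $v=P_SX$, write
\[
p(w)=f_G(v+w)/f_S(v)\quad(w\in F),\qquad W(y)=V_{S\oplus E}(v+y)-V_S(v)\quad(y\in E).
\]
The conditional density in the theorem is $e^{-W}$, and it is the marginal of $p$ on $E$.

By Theorem \ref{thm:upper}, (\ref{eq:info}), (\ref{eq:slicing}) and (\ref{eq:O}), the following hold except with probability $e^{-c(\eta)n}$:
\begin{itemize}
\item $G$ and $S\oplus E$ satisfy the conclusion of Theorem \ref{thm:upper}, with parameters $\eta$ and $\delta_0$;
\item $V_S(v)\le2\ell$;
\item the set $O_v=\{w\in F:v+w\in O\}$ satisfies $\int_{F\setminus O_v}p\le e^{-c_1n/2}$.
\end{itemize}
On $\{W\le\delta n\}$ we then have $V_{S\oplus E}(v+y)\le\delta n+2\ell\le\delta_0n$. Hence $\nabla^2W\le(1+\eta)\Id$ there.

Next we bound $\min W$. For fixed subspaces, the likelihood ratio $f_E(P_EX)e^{W(P_EX)}$ has expectation at most $1$. So $W(P_EX)\le V_E(P_EX)+\delta n/4$, except with probability $e^{-\delta n/4}$. By (\ref{eq:dil}) and (\ref{eq:slicing}), it follows that $\min W\le\delta n/2$, except with probability $C^ke^{-\delta n/8}$.

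For the lower bound on the Hessian, we first check that $p\le e^{3k}$. Let $w_0$ be a maximum point of $p$, and suppose that $p(w_0)\ge1$. Then $V_G(v+w_0)\le2\ell$, and the upper bound on $\nabla^2V_G$ gives $p(w)\ge p(w_0)e^{-|w-w_0|^2}$ for $|w-w_0|^2\le3k$. This ball has volume at least $1$, so $p(w_0)\le e^{3k}$.

Now fix $G,F,v$, and apply Lemma \ref{lem:falconer} to $p$ and $R=1_{F\setminus O_v}$. Except for a set of subspaces $E\subset F$ of measure $C^ke^{-c_1n/8}$, we have $\|(Rp)_E\|_\infty\le e^{-c_1n/8}$. For almost every $y\in\{W\le\delta n\}$, this gives
\[
\P(F\setminus O_v\mid y)\le e^{\delta n-c_1n/8}\le\eps/2.
\]
On $O_v$, the Hessian of $-\log p$ is strictly larger than $(1-25\eta)\Id_F$. Lemma \ref{lem:BL} yields
\[
\nabla^2W(y)\ge(1-25\eta)(1-\eps/2)\,\Id\ge(1-\eps)\,\Id.
\]
By continuity, this holds on all of the convex body $\{W\le\delta n\}$. For small $\delta$, the exceptional probabilities sum to at most $e^{-\delta^2n}$.
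\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:UC}]
We first note that $f_G$ is $\kappa$-uniformly log-concave. In the first case of the theorem this is standard \cite{BL}. In the second case, let $K_z$ be the section of the body above $z\in G$. For $z,z'\in P_GK$, put $\bar z=(z+z')/2$ and $\lambda=\alpha|z-z'|^2/(R^2n)$. By $2$-convexity,
\[
\tfrac12(K_z+K_{z'})\subset(1-\lambda)K_{\bar z/(1-\lambda)}.
\]
The density $f_G$ is even and log-concave, so $f_G(\bar z/(1-\lambda))\le f_G(\bar z)$. The Brunn--Minkowski inequality now gives
\[
V_G(\bar z)\le\tfrac12\big(V_G(z)+V_G(z')\big)-(n-N)\lambda.
\]
Since $N\le n/2$, we obtain $\nabla^2V_G\ge(4\alpha/R^2)\Id\ge\kappa\,\Id$.

Take $\eta=\eps\min(\kappa,1)/100$. On $O$ we have $(\nabla^2V_G)^{-1}\le\Id+M/\kappa$, by diagonalization. Thus
\[
\|P_F(\nabla^2V_G)^{-1}P_F\|_{op}<1+26\eta/\kappa.
\]
It follows that $\nabla^2V_G-(1-\eps/2)P_F$ is positive definite on $O$, and hence so is $\nabla^2V_G-(1-\eps/2)P_E$.

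Apply Lemma \ref{lem:falconer} to $f_F\le C^{3k}$ and the function $w\mapsto\P(P_GX\notin O\mid P_FX=w)$. By (\ref{eq:O}) and Markov's inequality, except with probability $C^ke^{-c_1n/4}$ we have
\[
\P(P_GX\notin O\mid P_EX=y)\le e^{\delta n-c_1n/4}\le\eps/2
\]
for almost every $y\in\{V_E\le\delta n\}$. Lemma \ref{lem:BL} and continuity give $\nabla^2V_E\ge(1-\eps)\Id$ on this set. The upper bound is Theorem \ref{thm:upper}, and $\min V_E\le3k/2\le\delta n/2$.
\end{proof}

\section{Transport to the Gaussian Measure}\label{sec:maps}

We use Caffarelli's contraction theorem \cite{Caf} in the following form (see \cite{Kol}). If $e^{-V_1}$ and $e^{-V_2}$ are probability densities on $\R^k$ with $\nabla^2V_1\le b_1\Id$ and $\nabla^2V_2\ge b_2\Id$, where $b_1,b_2>0$, then the Brenier map from the first to the second is $\sqrt{b_1/b_2}$-Lipschitz. The function $V_1$ need not be convex.

\begin{proof}[Proof of Corollary \ref{cor:maps}]
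Write $\mu=e^{-V}dy$. Let $y_0$ be a minimum point of $V$, and put $a=\delta n/2$. In each case we construct $\widetilde V$ which satisfies the relevant Hessian bounds on all of $E$. It will agree with $V$ outside a set on which both $e^{-V}$ and $e^{-\widetilde V}$ have mass at most $C^ke^{-ca}$. The normalization of $e^{-\widetilde V}$ is then within $C^ke^{-ca}\le e^{-\delta^2n}$ of $\mu$ in total variation. We take $T$ to be its Brenier map to $\gamma_E$, and apply Caffarelli's theorem to $T$, and in case (1) also to $T^{-1}$.

(1) Let $q(y)=V(y_0)+|y-y_0|^2/2$. On the ball $B(y_0,\sqrt a)$ we have
\[
|V-q|\le\eps a,\qquad|\nabla(V-q)|\le\eps\sqrt a,\qquad\|\nabla^2(V-q)\|_{op}\le\eps.
\]
Let $\chi$ be a radial cutoff supported in this ball and equal to $1$ on $B(y_0,\sqrt a/2)$, with $|\nabla\chi|\le C/\sqrt a$ and $\|\nabla^2\chi\|_{op}\le C/a$. Then $\widetilde V=q+\chi(V-q)$ satisfies $\|\nabla^2\widetilde V-\Id\|_{op}\le C\eps$ everywhere. Outside the smaller ball, both convex functions $V$ and $\widetilde V$ are at least $V(y_0)+a/16$. The mass estimate follows from (\ref{eq:dil}).

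(2) Let $\Omega=\{V\le2a\}$. Let $\psi$ be smooth, concave and non-decreasing, with $\psi(x)=x$ for $x\le a$ and $\psi$ constant on $[2a,\infty]$. Set
\[
\widetilde V=\psi(V)+\tfrac12\operatorname{dist}(\cdot,\Omega)^2.
\]
On $\Omega$ its Hessian is $\psi'\nabla^2V+\psi''\nabla V\otimes\nabla V\le(1+\eps)\Id$. Outside $\Omega$ its Hessian is at most $\Id$. So $\widetilde V$ is $C^{1,1}$ and satisfies the upper bound everywhere.

The two potentials agree on $\{V\le a\}$, and $\mu(V>a)\le C^ke^{-a/2}$. By (\ref{eq:dil}) with $s=1/8$ and by (\ref{eq:slicing}), $\Vol(\Omega)\le C^ke^{a/4}$. Since $\Omega$ contains a ball of radius $\sqrt k$, its neighborhood of radius $\rho$ has volume at most $(1+\rho/\sqrt k)^k\Vol(\Omega)$. Consequently
\[
\int_{\{V>a\}}e^{-\widetilde V}\le e^{-a}\int e^{-\operatorname{dist}(y,\Omega)^2/2}\,dy\le C^ke^{-a}\Vol(\Omega)\le C^ke^{-3a/4}.\qedhere
\]
\end{proof}

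We conclude by showing that neither the nonlinear map nor the section can be dispensed with.

\begin{rem}\label{rem:cube}
Let $X$ be uniform on the isotropic cube, whose coordinates have fourth cumulant $-6/5$. Let $E$ be any $k$-dimensional subspace, and put $v_i=P_Ee_i$ and $\Sigma=\sum_{i,j}\scalar{v_i,v_j}^4$. Then $\Sigma\ge\sum_i|v_i|^8\ge k^4/n^3$. The polynomial
\[
Q(y)=\sum_i\big(\scalar{y,v_i}^4-6|v_i|^2\scalar{y,v_i}^2+3|v_i|^4\big)
\]
has mean $0$ and variance $24\Sigma$ under $\gamma_E$, whereas $\E Q(P_EX)=-\frac65\Sigma$. Suppose that the law of $P_EX$ differs from $\gamma_E$ by at most $1/4$ on every set. Then $|Q(P_EX)|\le2\sqrt{24\Sigma}$ with probability at least $1/2$. The Carbery--Wright inequality \cite{CW} gives $\E|Q(P_EX)|\le C\sqrt\Sigma$. Hence $\Sigma\le C$, and $k\le Cn^{3/4}$.
\end{rem}

\begin{rem}\label{rem:exp}
Let $X$ have independent symmetric exponential coordinates of variance $1$. Every $k$-dimensional subspace $E$ contains a unit vector $\theta$ with a coordinate of size at least $\sqrt{k/n}$. For this vector,
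\[
\P(\scalar{X,\theta}\ge s)\ge\tfrac14\exp\big(-s\sqrt{2n/k}\big)\qquad(s\ge0).
\]
Fix a small $\delta$, and let $k=\lfloor\delta^2n\rfloor$. If $f_E$ were $\frac12$-Gaussian up to level $\delta n$, then (\ref{eq:dil}) and (\ref{eq:slicing}) would give $\P(|P_EX|\ge C\sqrt{\delta n})\le e^{-c\delta n}$. For large $n$ this contradicts the preceding bound. So for this $X$, no marginal of dimension $k$ satisfies the conclusion of Theorem \ref{thm:QS} without a section.
\end{rem}

\end{document}
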